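\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\hS}{\hat{\mathbb S}}
\newcommand{\tT}{\tilde{\mathbb T}}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\VR}{\mathrm{Vec}_{\mathfrak R}}
\newcommand{\rKR}{\widetilde{KR}}
\newcommand{\rKSp}{\widetilde{KSp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tc}{\tilde c}

\begin{document}

\title[``Real'' Bloch-bundles below the stable range]{``Real'' Bloch-bundles below the stable range:\\ systems of type {\bf AI} in every dimension}
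\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the De~Nittis--Gomi classification of ``Real'' vector bundles into the non-stable regime in arbitrary dimension $d$. Over complexes with isolated fixed points we classify the bundles of rank $[d/2]$. Over time-reversal spheres and tori of odd dimension $d\geqslant5$ these are not determined by $KR$-theory, and we count them in each stable class. Over tori we find exactly the ranks in which stabilization is injective, and those in which it is surjective. We also find the least number of occupied bands that carries a non-trivial strong phase of type {\bf AI}. It is $d/2$ if $4$ divides $d$, but it is $2$ for all $d\equiv6$ and $3$ for all $d\equiv7$ modulo $8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The occupied states of a gapped quantum system with an even time-reversal (TR) symmetry, that is, a system of class {\bf AI}, form a ``Real'' vector bundle in the sense of Atiyah \cite{At}. This is a complex vector bundle $\E$ over an involutive space $(X,\tau)$, with an anti-linear involution $\Theta$ covering $\tau$. Its rank $m$ is the number of occupied bands. The basic examples of $X$ are the TR-sphere $\tS^d=\R^d\cup\{\infty\}$ for free systems and the TR-torus $\tT^d=(\tS^1)^d$ for periodic systems, both with $\tau(k)=-k$.

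Let $\VR^m(X)$ be the set of isomorphism classes of ``Real'' bundles of rank $m$. The periodic table of topological insulators \cite{Ki,RSFL} describes the target of the stabilization map
\[
\st_m:\VR^m(X)\longrightarrow\rKR(X),\qquad \E\longmapsto[\E]-m .
\]
To classify systems with a given number of bands one also has to know the image and the fibers of $\st_m$.

De~Nittis and Gomi studied this problem for $d$-dimensional $\Z_2$-CW-complexes with finite fixed point set $X^\tau$. Their main theorem \cite[Theorem 1.3]{DG} reduces the classification to rank $[d/2]$, the integer part of $d/2$, and shows that the first ``Real'' Chern class $\tc_1$ is a complete invariant for $d\leqslant3$. They classified all bundles over $\tS^d$ and $\tT^d$ for $d\leqslant4$. Later Bakuradze and Meyer \cite{BM} gave rank thresholds for arbitrary fixed point sets. For finite $X^\tau$ these say:
\begin{equation}\label{eq:stable}
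\st_m\ \text{ is surjective if }2m+1\geqslant d,\ \text{ and bijective if }2m\geqslant d .
\end{equation}
They deduced that stable isomorphism implies isomorphism over $\tT^d$ for $d\leqslant4$. Stability bounds over spheres for all symmetry classes are given in \cite{KZ}. Our subject is what happens outside the range \eqref{eq:stable}.

We begin with general base spaces. Write $H^\bullet_{\Z_2}$ for Borel cohomology, and $H^4_{\Z_2}(X;\Z)_0$ for the classes that vanish at each fixed point.

\begin{theorem}[Classification of {\bf AI} topological quantum systems]\label{thm:A}
Let $X$ be a connected finite $\Z_2$-CW-complex of dimension $d$.
\begin{enumerate}
\item[(i)] The map
\[
(\tc_1,\tc_2):\VR^m(X)\longrightarrow H^2_{\Z_2}(X;\Z(1))\oplus H^4_{\Z_2}(X;\Z)_0
\]
is bijective if $m\geqslant3$, $d\leqslant5$ and $\dim X^\tau\leqslant2$, and also if $m=2$, $d\leqslant4$ and $\dim X^\tau\leqslant1$. None of the four dimension bounds can be raised.
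\item[(ii)] Let $X^\tau$ be finite and $d=2m+1\geqslant5$. Put $X_0=\emptyset$ for $m$ even and $X_0=X^\tau$ for $m$ odd. The fiber of $\st_m$ through $\E$ is in bijection with the cokernel of
\begin{align*}
\Delta_\E:KR^{-1}(X,X_0)&\longrightarrow H^d_{\Z_2}\big(X,X^\tau;\Z(m+1)\big),\\
u&\longmapsto\sum_{j=0}^m\tc_{m-j}(\E)\,\vartheta_j(u),
\end{align*}
where $\vartheta_j$ is the desuspension of $\tc_{j+1}$ (see Section \ref{sec:crit}).
\end{enumerate}
\end{theorem}

For finite $X^\tau$, item (ii) and \eqref{eq:stable} cover all ranks $m\geqslant[d/2]$ in every dimension $d\geqslant4$. Over spheres and tori the cokernel can be evaluated. For $J\subset\{1,\dots,d\}$ of even cardinality, let $C_J(x)$ be the integral of $c_{|J|/2}(x)$ over the coordinate torus $\mathbb T^J$, with $C_\emptyset=1$. Put $a_j=1$ for $j\equiv0$ and $a_j=2$ for $j\equiv2\pmod4$.

\begin{theorem}[{\bf AI} topological insulators of critical rank]\label{thm:B}
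Let $d=2m+1\geqslant5$, and let $N(x)$ be the number of ``Real'' bundles of rank $m$ in the stable class $x$.
\begin{enumerate}
\item[(i)] If $m$ is odd, then $N(x)=2$ for every $x$ over $\tS^d$ or $\tT^d$.
\item[(ii)] If $m$ is even, then $\VR^m(\tS^d)$ has $a_m\,m!/2$ elements, and over $\tT^d$
\[
N(x)=\tfrac12\gcd\big\{a_j\,j!\,C_J(x)\ \big|\ j=0,2,\dots,m,\ \ |J|=2(m-j)\big\}.
\]
\end{enumerate}
\end{theorem}

For example, a stable class over $\tT^5$ is a list of five even second Chern numbers. It contains two bundles of rank $2$ if all five are divisible by $4$, and one otherwise. The theorem also shows that the reduction to rank $[d/2]$ in \cite[Theorem 1.3(ii)]{DG} must be read as a surjection, which is what is proved there. As a bijection it fails over $\tS^d$ for every odd $d\geqslant5$.

Next we consider the image of $\st_m$, with no restriction on $m$ or $d$. The group $\rKR(\tS^d)$ of strong invariants is $\Z$ if $4\mid d$, is $\Z_2$ if $d\equiv6,7\pmod8$, and vanishes otherwise. The bound \eqref{eq:stable} represents its elements in rank $[d/2]$. For the $\Z_2$-phases this can be replaced by a constant.

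\begin{theorem}[Least number of bands of a strong phase]\label{thm:C}
A non-zero class $x\in\rKR(\tS^d)$ is in the image of $\st_m$ if and only if
\[
m\ \geqslant\ r(d):=\begin{cases}d/2&\text{if }d\equiv0\pmod4,\\ 2&\text{if }d\equiv6\pmod8,\\ 3&\text{if }d\equiv7\pmod8.\end{cases}
\]
The smallest gapped matrix Hamiltonian of class {\bf AI} with invariant $x$ has size $2r(d)$. Both statements also hold for the pullback of $x$ under the collapse map $\tT^d\to\tS^d$.
\end{theorem}

So every strong $\Z_2$-phase has a $4\times4$ or a $6\times6$ model. By comparison, a Dirac model as in \cite{RSFL} uses $d+1$ anticommuting matrices, of size at least $2^{[d/2]}$.

When weak invariants are allowed, the sharp form of \eqref{eq:stable} is the following.

\begin{theorem}[Exact stable range for periodic systems]\label{thm:D}
For all $d,m\geqslant1$, the map $\st_m:\VR^m(\tT^d)\to\rKR(\tT^d)$ is
\begin{enumerate}
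\item[(i)] injective if and only if $m=1$ or $2m\geqslant d$;
\item[(ii)] surjective if and only if $m\geqslant R(d)$, where $R(d):=2[d/4]$ for $d\neq7$ and $R(7):=3$.
\end{enumerate}
\end{theorem}

In particular, the cancellation theorem of \cite{BM} for tori of dimension at most $4$ extends to no higher dimension.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d$&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline\hline
\rule{0pt}{4.5mm}$\rKR(\tS^d)$&$\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$\Z$&0&$\Z_2$&$\Z_2$\\ \hline
$N$&1&2&1&2&1&12&1&2&1&720&1&2\\ \hline
$r(d)$&2&--&2&3&4&--&--&--&6&--&2&3\\ \hline
$R(d)$&2&2&2&3&4&4&4&4&6&6&6&6\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Theorems \ref{thm:B}--\ref{thm:D} in low dimensions. Here $N$ counts the bundles of rank $[d/2]$ in a stable class over $\tS^d$.}
\end{table}

Several ideas in the proofs are borrowed. Theorem \ref{thm:A}(ii) is an equivariant form of the enumeration method of James and Thomas \cite{JT}. Testing bundles of rank $2$ against symplectic $K$-theory goes back to Atiyah and Rees \cite{AR}. The use of the periodicity of Adams \cite{Ad} to give $\Z_2$-classes an origin of bounded size is familiar for real bundles over spheres \cite{DM} and for exotic spheres \cite{CSS}. To these we add the equivariant clutching function \eqref{eq:phi} and the gluing argument of Section \ref{sec:tori}.

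Two questions remain open. We do not enumerate the fibers of $\st_m$ for $2\leqslant m<[d/2]$, a problem that involves the homotopy groups of $\Sph^3$ (Remark \ref{rk:S3}). Nor do we find the least rank of each individual class with weak invariants.

Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:cohom}, Theorem \ref{thm:C} in Section \ref{sec:spheres}, and Theorem \ref{thm:D} in Section \ref{sec:tori}.

\section{``Real'' vector bundles and their stable classes}\label{sec:prelim}

\subsection{Homotopy classification}
We refer to \cite[Section 4]{DG} for the basic theory. Bundles carry invariant Hermitian metrics and automorphisms are unitary. The product ``Real'' bundle of rank $m$ is denoted by $\C^m$. A section $s$ is ``Real'' if $\Theta\circ s=s\circ\tau$.

One has $\VR^m(X)=[X,BU(m)]_{\rm eq}$, where $BU(m)$ carries complex conjugation and has fixed point set $BO(m)$. A map is \emph{$a$-connected} if it is bijective on $\pi_q$ for $q<a$ and surjective on $\pi_a$. If an equivariant map $Y\to Y'$ is $a$-connected, and $b$-connected on fixed point sets, then induction over cells shows that
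\begin{equation}\label{eq:wh}
[X,Y]_{\rm eq}\simeq[X,Y']_{\rm eq}\qquad\text{when }\dim X<a\text{ and }\dim X^\tau<b .
\end{equation}

Let $\hS^{d-1}$ be the sphere with the antipodal involution. Every ``Real'' bundle over $\tS^d$ is obtained by clutching from a map $\varphi:\hS^{d-1}\to U(m)$ with $\varphi(-z)=\overline{\varphi(z)}$; we denote it by $\E_\varphi$. All ``Real'' line bundles over $\tS^d$ and $\tT^d$ are trivial \cite[Theorem 1.6(ii)]{DG}.

\subsection{$KR$-theory of TR-spheres and TR-tori}
Let $KO_q$ be the $8$-periodic sequence $\Z,\Z_2,\Z_2,0,\Z,0,0,0$, starting at $q=0$. The $(1,1)$-periodicity of \cite{At} gives
\begin{equation}\label{eq:KRS}
\rKR{}^{-q}(\tS^d)\simeq KO_{q-d}.
\end{equation}
Forgetting the ``Real'' structure corresponds to complexification. It is an isomorphism onto $\widetilde K^{-q}(\Sph^d)=\Z$ if $q-d\equiv0\pmod 8$, and multiplication by $2$ if $q-d\equiv4\pmod8$.

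For $I\subset\{1,\dots,d\}$ let $q_I:\tT^d\to\tT^I\to\tS^{|I|}$ be the projection followed by the collapse onto the smash product. In any $\Z_2$-equivariant cohomology theory $h$, the usual splitting of a product gives
\begin{equation}\label{eq:split}
h(\tT^d)\simeq\bigoplus_I\tilde h(\tS^{|I|}),\qquad x=\sum_Iq_I^*x_I,
\end{equation}
naturally in $h$. We call the $x_I$ the \emph{components} of $x$.

\subsection{``Real'' Chern classes}
Let $\Z(j)$ be $\Z$ with the involution $(-1)^j$. The groups $H^q_{\Z_2}(\ast;\Z(j))$ are $\Z$ for $q=0$ and $j$ even, $\Z_2$ for $q>0$ and $q\equiv j\pmod 2$, and zero otherwise. The classes $\tc_j(\E)\in H^{2j}_{\Z_2}(X;\Z(j))$ of Kahn \cite{Ka} are stable, satisfy the Whitney formula and lift the ordinary Chern classes. The top one is the equivariant Euler class, and $\tc_1$ classifies ``Real'' line bundles.

\section{Classification by ``Real'' Chern classes}\label{sec:cohom}

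\subsection{The critical rank}\label{sec:crit}
Let $X^\tau$ be finite and $d=2m+1\geqslant5$, and put
\[
A:=H^d_{\Z_2}\big(X,X^\tau;\Z(m+1)\big).
\]
Regard $u\in KR^{-1}(X)$ as a class on $\Sph^1\times X$ that vanishes on $\ast\times X$, with trivial involution on $\Sph^1$. Define $\vartheta_j(u)\in H^{2j+1}_{\Z_2}(X;\Z(j+1))$ by
\[
\tc_{j+1}(u)=\iota\times\vartheta_j(u),
\]
where $\iota$ generates $H^1(\Sph^1;\Z)$. Since $\iota^2=0$, each $\vartheta_j$ is additive.

The formula for $\Delta_\E$ is to be read as follows. If $m$ is even or $X^\tau=\emptyset$, then $H^{2m}_{\Z_2}(X^\tau;\Z(m+1))=0$. So $A$ is a subgroup of $H^d_{\Z_2}(X;\Z(m+1))$, and the sum is formed in this larger group. Otherwise we choose any ``Real'' trivialization of $\E$ over $X^\tau$ and form the sum on $X/X^\tau$, of which $A$ is a reduced cohomology group.

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Let $\E'=\E\oplus\C$, and let $s_0$ be the unit section of the second summand. By \eqref{eq:stable}, each bundle of rank $m$ in the stable class of $\E$ is the complement $s^\perp$ of a unit ``Real'' section $s$ of $\E'$. Two complements are isomorphic exactly when a ``Real'' automorphism of $\E'$ takes one section to the other, and homotopic sections have isomorphic complements. The fiber of $\st_m$ is therefore the set of homotopy classes of unit ``Real'' sections, modulo $\mathrm{Aut}(\E')$.

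Over $X^\tau$ the unit ``Real'' sections form a product of copies of $\Sph^m$, which is simply connected. Hence we may work relative to $X^\tau$ without changing the set of homotopy classes. The sphere bundle has oriented fiber $\Sph^d$, on which $\Theta$ has degree $(-1)^{m+1}$. By obstruction theory, the difference class $s\mapsto\delta(s_0,s)$ is a bijection from the homotopy classes to $A$. An automorphism $g$ preserves the orientation of the fibers, so $\delta(gs_0,gs)=\delta(s_0,s)$ and
\[
\delta(s_0,gs)=D(g)+\delta(s_0,s),\qquad D(g):=\delta(s_0,gs_0).
\]
Thus $D:\mathrm{Aut}(\E')\to A$ is a homomorphism, and the fiber of $\st_m$ is its cokernel.

Suppose that $m$ is even or $X^\tau=\emptyset$. The mapping torus $\E'_g\to\Sph^1\times X$ has class $[\E']+u_g$ with $u_g\in KR^{-1}(X)$. Its Euler class is the obstruction to extending $s_0$ from $\ast\times X$, namely $\pm\iota\times D(g)$. By the Whitney formula and $\tc_{m+1}(\E')=0$,
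\[
\pm D(g)=\sum_{j=0}^m\tc_{m-j}(\E)\,\vartheta_j(u_g).
\]
Every $u$ is of the form $u_g$. Indeed, $u$ comes from an automorphism of $\E'\oplus\C^N$ for some $N$. This can be deformed to one of the form $g\oplus1$, since the complex Stiefel manifold $U(m+1+N)/U(m+1)$ is $(d+1)$-connected and its real counterpart is connected. So $D$ and $\Delta_\E$ have the same image.

Suppose now that $m$ is odd and $X^\tau\neq\emptyset$. The automorphism
\[
g'=g\circ\big((\det g)\,1_\E\oplus1\big)
\]
has $D(g')=D(g)$. Its determinant $(\det g)^{m+1}$ equals $1$ on $X^\tau$, where $\det g=\pm1$. So $g'$ can be deformed to be the identity over $X^\tau$. It follows that the image of $D$ is already attained on automorphisms over $X/X^\tau$ that are the identity at the base point. The corresponding classes $u_g$ run through $\rKR{}^{-1}(X/X^\tau)=KR^{-1}(X,X^\tau)$, and the preceding computation applies on $X/X^\tau$.
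\end{proof}

\subsection{The critical rank over TR-spheres and TR-tori}
Let $X$ be $\tS^d$ or $\tT^d$, with $d=2m+1\geqslant5$. Then $\tau$ reverses the orientation, and $A$ is the top compactly supported cohomology group of the connected non-orientable manifold $(X\setminus X^\tau)/\tau$, whose orientation system is $\Z(1)$. For $m$ even, $A=\Z$ and the forgetful map $A\to H^d(X;\Z)=\Z$ is multiplication by $2$. For $m$ odd, $A=\Z_2$ and reduction modulo $2$ is injective on $A$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) By the Thom isomorphism and \eqref{eq:split}, $H^\bullet_{\Z_2}(X;\Z_2)$ is free over the polynomial ring $H^\bullet_{\Z_2}(\ast;\Z_2)$. The module $H^\bullet_{\Z_2}(X,X^\tau;\Z_2)$ vanishes in high degrees, so it maps to zero in $H^\bullet_{\Z_2}(X;\Z_2)$. Consequently every product of two relative classes vanishes modulo $2$. Hence $\Delta_\E(u)=\vartheta_m(u)$ does not depend on $\E$, and it suffices to prove $D=0$ for $\E=\C^m$.

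In this case $D$ is defined on $[X,U(m+1)]_{\rm eq}$, which is $KR^{-1}(X)$ by \eqref{eq:wh}, and $D(g)$ is the class of the last column of $g$. By \eqref{eq:split} and naturality, we only need to consider maps $g:\tS^i\to U(m+1)$ with $i\leqslant d$ that represent reduced classes. For $i<d$ the last column $\tS^i\to\Sph^d$ is equivariantly null-homotopic by \eqref{eq:wh}. For $i=d$ we have $\rKR{}^{-1}(\tS^{d-1})=KO_{2-d}=0$, because $d\equiv3\pmod4$. We may therefore assume that $g=1$ on the equator $\tS^{d-1}$. On one hemisphere $g$ defines an element of $\pi_{2m+1}(U(m+1))$, and $D(g)$ is the degree of its last column modulo $2$. By Bott's theorem \cite{Bo} this degree is divisible by $m!$, so it is even.

(ii) Take $X=\tT^d$. We compute the image of $\Delta_\E$ in $H^d(X;\Z)$ with ordinary Chern classes. Torsion elements of $KR^{-1}(X)$ contribute nothing. By \eqref{eq:KRS} and \eqref{eq:split}, the free part has one generator $u_I$ for each $I$ with $|I|=2j+1$ and $j$ even. Its underlying complex class is pulled back from $a_j$ times a generator of $\widetilde K(\Sph^{2j+2})$, and such a generator has $c_{j+1}=\pm j!$. So $\Delta_\E(u_I)$ maps to $\pm a_j\,j!\,C_J(\E)$, where $J$ is the complement of $I$. Since $A$ maps isomorphically onto $2\Z$, the formula follows. Over $\tS^d$ there is one stable class, and only the term $j=m$ occurs.
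\end{proof}

\subsection{Dimensions up to five}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $L$ be the $\Z_2$-space representing the functor $H^2_{\Z_2}(-;\Z(1))\oplus H^4_{\Z_2}(-;\Z)$, and consider $(\tc_1,\tc_2):BU(m)\to L$. The underlying map is $(c_1,c_2):BU(m)\to K(\Z,2)\times K(\Z,4)$. It is $5$-connected for $m=2$, and $6$-connected for $m\geqslant3$ because then $\pi_4(U(m))=0$.

On fixed points we have
\[
\pi_q(L^\tau)=H^{2-q}_{\Z_2}(\ast;\Z(1))\oplus H^{4-q}_{\Z_2}(\ast;\Z),
\]
which is $\Z_2$ for $q=0,1,2$ and zero for $q=3$. The target in (i) consists of the classes of maps that send $X^\tau$ into the base component $L_0^\tau$.

The map $BO(m)\to L^\tau_0$ is bijective on $\pi_1$, since $\tc_1$ detects the M\"obius bundle. It is surjective on $\pi_2$. To see this, let $V\to\Sph^2$ be the real plane bundle with Euler number $1$, and let $\lambda$ be the tautological line bundle over $\R P^\infty$. The reduction of $\tc_2(V\otimes\C)$ modulo $2$ is
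\[
w_4\big(V\oplus(V\otimes\lambda)\big)=w_2(V)\,w_1(\lambda)^2\neq0 .
\]
Thus $BO(m)\to L^\tau_0$ is $2$-connected for $m=2$ and $3$-connected for $m\geqslant3$. Now \eqref{eq:wh}, applied to maps sending $X^\tau$ into $L_0^\tau$, gives the bijection.

It remains to check sharpness. For $m\geqslant3$, take $\tS^6$, or $\Sph^4$ with a reflection. In both cases the target is zero by the Thom isomorphism, while $\rKR=KO_2=\Z_2$. The non-zero class has a representative of rank $3$ by \cite{BM}, which gives the threshold $\max\{\dim X^\tau,[d/2]\}$. For $m=2$, take $\tS^5$, where the target is zero and Theorem \ref{thm:B} gives two bundles. Finally, over $\Sph^2$ with the trivial involution the target is finite, and there are infinitely many real plane bundles.
\end{proof}

\section{Non-trivial ``Real'' vector bundles of least rank}\label{sec:spheres}

\subsection{Rank two in dimension $8k+6$}
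Let $d=8k+6=2n$, so that $n$ is odd. By Lemma \ref{lem:mu} there is a based map
\[
\alpha:\Sph^{8k+4}=\C^{n-1}\cup\{\infty\}\longrightarrow SU(2)=Sp(1)
\]
whose class in $\pi_{8k+4}(Sp)=\Z_2$ is not zero. Let $Q_\theta\in SO(2)\subset SU(2)$ be the rotation by the angle $\theta/2$. For $(z,w)\in\hS^{d-1}\subset\C\times\C^{n-1}$ define
\begin{equation}\label{eq:phi}
\varphi(z,w):=Q_\theta\;\alpha(w/z)\;Q_\theta^{-1},\qquad z=|z|e^{i\theta}\neq0,
\end{equation}
and $\varphi(0,w):=1$. This is well defined since $Q_{2\pi}=-1$, and continuous since $\alpha(\infty)=1$. Every $g\in SU(2)$ satisfies $Q_\pi gQ_\pi^{-1}=\bar g$. Hence $\varphi(-z,-w)=\overline{\varphi(z,w)}$.

\begin{proposition}\label{prop:six}
The rank $2$ bundle $\E_\varphi$ represents the non-zero element of $\rKR(\tS^{8k+6})$.
\end{proposition}

\begin{proof}
Put $G_q:=KR^{-q}(\hS^1)$. These are the coefficient groups of self-conjugate $K$-theory \cite[Section 3]{At}, and we recall what we need about them. The unit disc modulo $\hS^1$ is $\tS^2$, so \eqref{eq:KRS} gives an exact sequence
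\[
KO_{q-2}\longrightarrow KO_q\longrightarrow G_q\longrightarrow KO_{q-3}.
\]
Thus $G_0=\Z$, $G_1=\Z_2$, and multiplication by the Hopf element $\eta$ maps $G_0$ onto $G_1$. The map $(z,w)\mapsto(z,w/z)$ of $\hS^1\times\C$ turns the sign involution on $\C$ into the trivial one. With $(1,1)$-periodicity this gives isomorphisms $G_q\simeq G_{q+4}$ that commute with $\eta$. So $\eta$ maps $G_{8k+4}=\Z$ onto $G_{8k+5}=\Z_2$.

Let $Q_\theta$ act block-diagonally on $\C^{2N}$, and write
\[
Sp(N)=\{g\in U(2N)\mid Q_\pi gQ_\pi^{-1}=\bar g\}.
\]
A based map $\gamma:\Sph^q\to Sp(N)$ gives an equivariant map
\[
\hS^1_+\wedge\Sph^q\longrightarrow U(2N),\qquad(e^{i\theta},y)\longmapsto Q_\theta\,\gamma(y)\,Q_\theta^{-1},
\]
where $\Sph^q$ has the trivial involution. Its class $\Psi(\gamma)\in G_{q+1}$ depends only on the class of $\gamma$ in $\pi_q(Sp)$. The construction is natural for maps of spheres, so $\Psi(\gamma\circ\eta)=\eta\,\Psi(\gamma)$.

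Let $\beta$ generate $\pi_{8k+3}(Sp)=\Z$. By Bott periodicity, $\beta$ also generates $\pi_{8k+3}(U)$, and $\beta\circ\eta$ generates $\pi_{8k+4}(Sp)$. Restriction to $\theta=0$ is a homomorphism $G_{8k+4}\to\pi_{8k+3}(U)$ taking $\Psi(\beta)$ to $\beta$. So $\Psi(\beta)$ generates $G_{8k+4}$, and $\Psi(\alpha)=\eta\,\Psi(\beta)$ generates $G_{d-1}$.

Finally, let $\tS^{d-2}\subset\tS^d=\C^n\cup\{\infty\}$ be the sphere $z=0$. The coordinates $(e^{i\theta},\log\|(z,w)\|,w/z)$ identify its complement with $\hS^1\times\R^{d-1}$, with trivial involution on $\R^{d-1}$. We obtain an exact sequence
\[
G_{d-1}\longrightarrow\rKR(\tS^d)=\Z_2\longrightarrow\rKR(\tS^{d-2})=\Z .
\]
The second map is zero, so the first is surjective. By \eqref{eq:phi}, it takes $\Psi(\alpha)$ to the class of the bundle clutched along the unit sphere by $\varphi$.
\end{proof}

\subsection{Rank three in dimension $8k+7$}

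\begin{proposition}\label{prop:seven}
The bundle $\E_\varphi\oplus\C$ extends to a ``Real'' bundle over $\tS^{8k+7}$, which represents the non-zero element of $\rKR(\tS^{8k+7})$.
\end{proposition}

\begin{proof}
Keep $d=8k+6=2n$. The space $\tS^{d+1}$ is obtained from $\tS^d$ by attaching two hemispheres that are exchanged by $\tau$. So a ``Real'' bundle over $\tS^d$ extends as soon as it is trivial as a complex bundle. We show that $\varphi\oplus1:\Sph^{d-1}\to U(3)$ is null-homotopic, disregarding the involutions.

The matrices $\ell(\theta)=(e^{i\theta/2}Q_\theta)\oplus e^{-i\theta}$ form a loop of period $2\pi$ in $SU(3)$, and
\[
(\varphi\oplus1)(z,w)=\ell(\theta)\,\big(\alpha(w/z)\oplus1\big)\,\ell(\theta)^{-1}.
\]
Since $SU(3)$ is simply connected, we can contract $\ell$. This deforms $\varphi\oplus1$ to $\alpha(w/z)\oplus1$; the deformation is continuous at $z=0$ because $\alpha(\infty)=1$. The map $(z,w)\mapsto w/z$ from $\Sph^{2n-1}$ to $\Sph^{2n-2}$ is the attaching map of $\C P^n/\C P^{n-2}$. Its class in $\pi_{2n-1}(\Sph^{2n-2})=\Z_2$ is detected by $Sq^2(y^{n-1})=(n-1)y^n$, where $y$ generates $H^2(\C P^n;\Z_2)$. It vanishes because $n$ is odd.

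The extension is stably non-trivial by Proposition \ref{prop:six}.
\end{proof}

Rank two is impossible in these dimensions, even in the presence of weak invariants.

\begin{proposition}\label{prop:lower}
Let $\E$ be a ``Real'' bundle of rank $2$ over $\tT^d$. Then the components of $[\E]$ with $|I|\equiv7\pmod8$ vanish.
\end{proposition}

\begin{proof}
Let $h(X)$ be the Grothendieck group of $\mathbb H$-vector bundles over $X$ with an $\mathbb H$-linear lift $P$ of $\tau$ such that $P^2=-1$. It is a natural direct summand of $\Z_4$-equivariant symplectic $K$-theory, where $\Z_4$ acts on $X$ through $\Z_2$. So it extends to a $\Z_2$-equivariant cohomology theory, and $h(\Z_2\times Y)=KSp(Y)$. Write an $\mathbb H$-structure as an anti-linear bundle map $J$ with $J^2=-1$. Then $\Theta=PJ^{-1}$ is a ``Real'' structure, and we get a natural map $h\to KR$.

The determinant of $\E$ is trivial as a ``Real'' line bundle. So $\E$ has an alternating form $\omega$ of norm one with $\omega(\Theta v,\Theta v')=\overline{\omega(v,v')}$. The equation $\langle Jv,v'\rangle=\omega(v,v')$ defines an $\mathbb H$-structure that commutes with $\Theta$. Taking $P=\Theta J$, we see that $[\E]$ comes from $h(\tT^d)$. By naturality of \eqref{eq:split}, it is enough to prove that $\tilde h(\tS^i)\to\rKR(\tS^i)$ is zero for $i\equiv7\pmod8$.

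Attaching the two hemispheres gives an exact sequence
\[
\tilde h(\tS^{i+1})\longrightarrow\tilde h(\tS^i)\longrightarrow\rKSp(\Sph^i)=0 .
\]
So each class in $\tilde h(\tS^i)$ extends to $\tS^{i+1}$. The underlying complex class of the extension lies in the image of $\rKSp(\Sph^{i+1})\to\widetilde K(\Sph^{i+1})=\Z$, which is $2\Z$ because $8\mid i+1$. The map $\rKR(\tS^{i+1})\to\widetilde K(\Sph^{i+1})$ is an isomorphism, so the $KR$-class of the extension is divisible by $2$. Its restriction to $\rKR(\tS^i)=\Z_2$ is therefore zero.
\end{proof}

\subsection{Minimal models}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A representative of rank $r(d)$ exists by \eqref{eq:stable} if $4\mid d$, and by Propositions \ref{prop:six} and \ref{prop:seven} otherwise. It suffices to prove the lower bound for the pullback of $x$ to $\tT^d$, which is non-zero by \eqref{eq:split}. If $4\mid d$, the underlying complex class has $c_{d/2}\neq0$, so the rank is at least $d/2$. Rank one is always excluded, since ``Real'' line bundles are trivial. For $d\equiv7\pmod8$, rank two is excluded by Proposition \ref{prop:lower}.

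The occupied and the empty bundle of a gapped matrix Hamiltonian have stable classes $x$ and $-x$. Its size is therefore at least $2r(d)$. Conversely, let $\psi:\hS^{d-1}\to U(r(d))$ be a clutching function for $x$. Write $\tS^d$ as the unit sphere in $\R\times\R^d$, with $\tau(k_0,k)=(k_0,-k)$, and put
\[
H(k_0,k)=-\begin{pmatrix}k_0&|k|\,\psi(k/|k|)^*\\ |k|\,\psi(k/|k|)&-k_0\end{pmatrix}.
\]
Then $H$ is continuous and self-adjoint, $H^2=1$, and $\overline H=H\circ\tau$. Its negative eigenbundle is trivialized by the upper block of coordinates for $k_0\geqslant0$, and by the lower block for $k_0\leqslant0$. On $k_0=0$ it is the graph of $\psi$. So it is $\E_\psi$. Pulling $H$ back gives the model over $\tT^d$.
\end{proof}

\begin{remark}\label{rk:S3}
Let $d\geqslant4$ be even. Place any $\gamma\in\pi_{d-1}(SU(2))$ on a hemisphere of $\hS^{d-1}$ and extend it equivariantly. The antipodal map has degree one and conjugation is inner on $SU(2)$, so the resulting map has class $2\gamma$. Thus every element of odd order in $\pi_{d-1}(\Sph^3)$ classifies the complex bundle underlying some element of $\VR^2(\tS^d)$.
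\end{remark}

\section{The stable range over TR-tori}\label{sec:tori}

We realize a stable class by inserting its components one at a time into a bundle of fixed rank. This uses the following inequality. If $i,e\geqslant0$ and $i+e\neq7$, then
\begin{equation}\label{eq:R}
R(i)+R(e)\leqslant R(i+e),
\end{equation}
unless $\{i,e\}=\{7,4j\}$ with $j\geqslant1$, in which case the left side is $R(i+e)+1$. Indeed, $2[d/4]$ is superadditive in $d$, and $2[(f+7)/4]-2[f/4]$ equals $2$ if $4\mid f$ and $4$ otherwise. The next two lemmas recover the missing band in the exceptional case.

\subsection{Saving one band}
Let $\mathbb D\subset\R^i$ be a closed disc about $0$, with the involution $k\mapsto-k$. A \emph{relative bundle} over $\mathbb D$ is a ``Real'' bundle with a ``Real'' trivialization near $\partial\mathbb D$. It defines a bundle over $\mathbb D/\partial\mathbb D=\tS^i$. A section is \emph{standard} if near $\partial\mathbb D$ it is the last vector $\mathbf e$ of the trivialization.

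\begin{lemma}\label{lem:7}
A relative bundle of rank $3$ over the $7$-dimensional disc has a nowhere vanishing standard section, not necessarily ``Real''.
\end{lemma}

\begin{proof}
The obstruction is the image of the complex clutching class under the first map in the exact sequence
\[
\pi_6(U(3))\longrightarrow\pi_6(\Sph^5)\longrightarrow\pi_5(U(2))\longrightarrow\pi_5(U(3)).
\]
The last three groups are $\Z_2$, $\Z_2$ and $\Z$. So the middle map is bijective and the first map is zero.
\end{proof}

\begin{lemma}\label{lem:save}
Let $\F$ be a ``Real'' bundle over $Y=\tT^e$ and $\V$ a relative bundle over $\mathbb D$. Suppose that one of them has a ``Real'' section $s$ with finitely many zeros, none of them a fixed point, and that the other has a nowhere vanishing section $t$, not necessarily ``Real''. Suppose also that the section of $\V$ is standard. Then $\F\oplus\V\to\mathbb D\times Y$ has a nowhere vanishing ``Real'' section that equals $(0,\mathbf e)$ on $\partial\mathbb D\times Y$.
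\end{lemma}

\begin{proof}
Let $b$ be the variable of $s$ and $a$ the variable of $t$. Choose a continuous real function $\mu(b)$ with $\mu(\tau b)=1-\mu(b)$ that takes only the values $0$ and $1$ at the zeros of $s$. Consider the section with the two components
\[
s(b)\qquad\text{and}\qquad\mu(b)\,t(a)+\big(1-\mu(b)\big)\,\Theta\,t(\tau a).
\]
It is ``Real''. Where the first component vanishes, the second is $t(a)$ or $\Theta t(\tau a)$, which is not zero. Near $\partial\mathbb D\times Y$ the $\V$-component equals $\mathbf e$. So an invariant cut-off function makes the $\F$-component vanish on $\partial\mathbb D\times Y$ without creating zeros.
\end{proof}

\subsection{Injectivity and surjectivity}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) The map is injective for $2m\geqslant d$ by \eqref{eq:stable}, and for $m=1$ because line bundles are trivial. Let $m\geqslant2$ and $d\geqslant2m+1$. Over $\tT^{2m+1}$, Theorem \ref{thm:B} gives $N(0)=2$ for $m$ odd and $N(0)=a_mm!/2\geqslant2$ for $m$ even. So there is a stably trivial bundle of rank $m$ that is not trivial. Its pullback to $\tT^d$ has the same properties, since $\tT^{2m+1}$ is an equivariant retract of $\tT^d$.

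(ii) For $d\leqslant3$ we have $\rKR(\tT^d)=0$. For $d\geqslant4$, the condition $m\geqslant R(d)$ is necessary by Theorem \ref{thm:C}, applied to the retract $\tT^{4[d/4]}$, or to $\tT^7$ itself. For sufficiency we prove the following statement by induction on $d$; for $d\leqslant3$ the zero bundle will do.
\begin{quote}
Every $x\in\rKR(\tT^d)$ has a representative of rank $R(d)$. For $d=7$ it can be chosen to have a nowhere vanishing section, not necessarily ``Real''.
\end{quote}

Let $d\geqslant4$ and $m=2[d/4]$. Let $\E$ be any ``Real'' bundle of rank $m$ over $\tT^d$, and let $x_I\neq0$ be a component of $x$. Put $i=|I|\geqslant4$ and $e=d-i$. If $d=7$, assume for now that $i<7$. We claim that $\st_m(\E)+q_I^*x_I$ again has a representative of rank $m$.

Write $\tT^d=\tT^I\times Y$ with $Y=\tT^e$, and let $\mathbb D\subset\tT^I$ be an invariant disc about the fixed point $0$. Up to equivariant homotopy, $q_I$ is the projection to $\tT^I$ followed by the collapse onto $\mathbb D/\partial\mathbb D$. Since $r(i)\leqslant R(i)$, Theorem \ref{thm:C} represents $x_I$ by a relative bundle $\V$ of rank $R(i)$ over $\mathbb D$. By induction, the stable class of $\E|_{\{0\}\times Y}$ has a representative $\F$ of rank $R(e)$, with a nowhere vanishing section if $e=7$. We have $p:=m-R(e)\geqslant0$ and $2m\geqslant d-3>e$. So \eqref{eq:stable} and the equivariant contractibility of $\mathbb D$ give
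\[
\E|_{\mathbb D\times Y}\simeq\F\oplus\C^p .
\]

Suppose first that $R(i)\leqslant p$. This includes the case $d=7$, where $R(i)=p=2$. Over $\mathbb D\times Y$, replace $\F\oplus\C^p$ by $\F\oplus\V\oplus\C^{p-R(i)}$, gluing along $\partial\mathbb D\times Y$ with the trivialization of $\V$. The rank is unchanged. The stable class changes by the image of the difference class in $KR(\mathbb D\times Y,\partial\mathbb D\times Y)$, and this image is $q_I^*x_I$.

Otherwise \eqref{eq:R} shows that $\{i,e\}=\{7,4j\}$ with $j\geqslant1$, and $R(i)=p+1$. One of $\F$ and $\V$ has rank $2j$ over a manifold of dimension $4j$. Choose a ``Real'' section of it that is non-zero near the fixed points, standard in the case of $\V$, and transverse to zero. This is possible because the action is free away from the isolated fixed points. The section has finitely many zeros. The other bundle has rank $3$ over a manifold of dimension $7$. It has a nowhere vanishing section, by Lemma \ref{lem:7} in the case of $\V$ and by induction in the case of $\F$. Let $\W$ be the orthogonal complement of the section given by Lemma \ref{lem:save}. Then $\W$ has rank $m$, it equals $\F\oplus\C^p$ on $\partial\mathbb D\times Y$, and $\W\oplus\C\simeq\F\oplus\V$ relative to $\partial\mathbb D\times Y$. Replacing $\E|_{\mathbb D\times Y}$ by $\W$ therefore adds $q_I^*x_I$ to the stable class. This proves the claim.

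Start from $\C^m$ and apply the claim to each non-zero component of $x$. For $d\neq7$ this completes the induction step. For $d=7$ it produces a bundle $\E$ of rank $2$ that represents $x$ minus its top component. Trivialize $\E$ over an invariant disc $\mathbb D\subset\tT^7$ about $0$. In $\E\oplus\C$, replace the part over $\mathbb D$ by a relative bundle of rank $3$ that represents the top component. The result represents $x$. By Lemma \ref{lem:7}, the unit section of the summand $\C$ outside $\mathbb D$ extends over $\mathbb D$ without zeros.
\end{proof}

\appendix

\section{Symplectic classes carried by $Sp(1)$}

The following fact is known. It is a form of the statement that the $\mu$-family of Adams originates on $\Sph^3$. We derive it from results of Toda and Adams.

\begin{lemma}\label{lem:mu}
For all $k\geqslant0$, the map $\pi_{8k+4}(Sp(1))\to\pi_{8k+4}(Sp)=\Z_2$ is surjective.
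\end{lemma}

\begin{proof}
Let $M^q=\Sph^{q-1}\cup_2e^q$. By \cite{To}, the groups $\pi_{12}(\Sph^5)=\Z_{30}$ and $\pi_{13}(\Sph^5)=\Z_2$ inject into the stable stems $\pi_7^s=\Z_{240}$ and $\pi_8^s=\Z_2\oplus\Z_2$. Let $\sigma'''\in\pi_{12}(\Sph^5)$ be the element of order two. It stabilizes to $120\sigma$, where $\sigma$ generates $\pi^s_7$. The stable Toda bracket $\langle2,120\sigma,2\rangle$ contains $120\sigma\eta=0$ and has no indeterminacy. So the bracket $\{2,\sigma''',2\}\subset\pi_{13}(\Sph^5)$ is defined and is zero. Hence there is a map $v:M^{14}\to M^6$ for which the composite
\[
\Sph^{13}\longrightarrow M^{14}\stackrel{v}{\longrightarrow}M^6\longrightarrow\Sph^6
\]
is the suspension of $\sigma'''$. This element has complex $e$-invariant $1/2$, so $v$ induces an isomorphism in complex $K$-theory \cite[Section 12]{Ad}. It then induces an isomorphism in $KO^\bullet$, and so in $KSp$: by the Bott exact sequence, the nilpotent element $\eta$ acts invertibly on the reduced $KO^\bullet$ of the mapping cone. Composing suspensions of $v$ gives maps $v_k:M^{8k+6}\to M^6$ with the same property.

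By periodicity, $\rKSp(M^{8k+6})\simeq\widetilde{KO}(\R P^2)=\Z_4$, and a class is a generator exactly when it is non-zero on the bottom cell. The generator of $\pi_5(BSp(1))=\pi_5(BSp)=\Z_2$ extends to a map $f:M^6\to BSp(1)$, which thus represents a generator of $\rKSp(M^6)$. Then $f\circ v_k$ represents a generator of $\rKSp(M^{8k+6})$. Its restriction to $\Sph^{8k+5}$ is an element of $\pi_{8k+4}(Sp(1))$ that is non-zero in $\pi_{8k+4}(Sp)$.
\end{proof}

\end{document}
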